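\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\F}{{\cal F}}
\newcommand{\I}{{\cal I}}
\newcommand{\PSH}{{\operatorname{PSH}}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newenvironment{definition}{\begin{defn}\rm}{\end{defn}}
\newenvironment{example}{\begin{exmp}\rm}{\end{exmp}}
\newenvironment{proof}[1][Proof]{\medbreak\noindent{\it #1:}\ \rm}{\hfill$\blacksquare$\medbreak}

\title{\Large\bf A SHORT PROOF OF THE SCHWARZ LEMMA\\ FOR IDEAL SHEAVES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Rashkovskii and Sigurdsson proved that the Green function $G_A$ of a
closed complex subspace $A$ of a complex manifold is plurisubharmonic
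and satisfies $G_A\le\log|\psi|+O(1)$, where $\psi$ is any tuple of
local generators of the ideal sheaf of $A$. We prove this theorem in
full generality by one application of the maximum principle, on a
linear slice of the graph of $\psi/\psi_k$. The proof needs no
desingularization, normalization, stratification, or theory of
currents.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Schwarz lemma turns a qualitative hypothesis into a uniform
estimate. If a negative subharmonic function $u$ on the unit disc
satisfies $u\le\log|z|+C$ near the origin, however large $C$ may be,
then $u\le\log|z|$. In several variables this leads to the
pluricomplex Green function with one pole \cite{Lem}, \cite{Kl}, with
several poles \cite{Le}, and with poles along a divisor \cite{LS}.

Rashkovskii and Sigurdsson \cite{RS} treated an arbitrary closed
complex subspace $A$ of a manifold $X$. They introduced the class
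$\F_A$ of non-positive plurisubharmonic functions with
$u\le\log|\psi|+O(1)$ for local generators
$\psi=(\psi_1,\dots,\psi_m)$ of the ideal sheaf of $A$, and its upper
envelope $G_A$. Their basic theorem (\cite{RS}, Th.~2.5) says that
$$
G_A\in\F_A .
$$
The difficulty is that the term $O(1)$ depends on $u$, so it might be
lost on taking the supremum.

Two proofs are given in \cite{RS}. The first uses Hironaka's theorem
to make the ideal sheaf principal, applies the results of \cite{LS}
on divisors, and pushes the Green function down. Desingularization is
also the tool for the corresponding statement on compact K\"ahler
manifolds, see \cite{RWN} and \cite{DDL}, Prop.~5.24. In a related
comparison of singularities, Do and Hiep \cite{DH} work instead on
the normalized blow-up, using Siu's decomposition and the extension
of plurisubharmonic functions on normal spaces. The second proof
(\cite{RS}, Sections 3 and 4) is direct. It stratifies the zero set
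of $\psi$ by means of incidence varieties in Grassmannians, reduces
the number of generators along each stratum, and runs an induction
over the strata, based on Thie's theorem and a comparison principle
for unbounded maximal plurisubharmonic functions.

Our argument is the following. Let $h$ be a component of $\psi$.
Where $h$ is the largest component, the function to be bounded is
essentially $u-\log|h|$, which is plurisubharmonic off the zeros of
$h$. We view it on the graph of $\psi/h$. If $n=\dim X$, the limit
points of the graph over $\{h=0\}$ form an analytic set of dimension
at most $n-1$, so $n-1$ linear equations isolate any one of them. The
same equations cut the graph in a set of positive dimension, and $h$
stays away from zero on the boundary of this slice and of all nearby
parallel slices. The maximum principle then gives the bound.

The ingredients have precedents. The closure of the graph is a chart
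of the blow-up of the ideal, which occurs in \cite{RS}, Section~3,
with a similar dimension count, as a tool for reducing the number of
generators. Slicing, and perturbing a coefficient to remove an
unknown constant, are used in Lemmas 4.1 and 4.2 of \cite{RS}. Moving
a curve whose boundary avoids a given analytic set is a classical
device in extension theorems for plurisubharmonic functions, compare
\cite{D}, Th.~1.7, and \cite{X}, Appendix~B. The simplification comes
from slicing the graph rather than $X$. All points can then be
treated alike, and the singularities of the blow-up play no role.

Section~\ref{sec:def} states the theorem and reduces it to a local
estimate. Section~\ref{sec:sets} recalls the textbook facts we need,
Section~\ref{sec:bounds} proves the estimate, and
Section~\ref{sec:ex} shows the slices in two examples. The other
results of \cite{RS}, such as the disc formula and the product
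property, are neither used nor reproved.

\section{Definitions and main results}\label{sec:def}

Throughout, $X$ is a connected complex manifold of dimension
$n\ge1$, and $A$ is a closed complex subspace with coherent ideal
sheaf $\I_A$. We write $\PSH^-(X)$ for the non-positive
plurisubharmonic functions on $X$, the constant $-\infty$ included.
Norms are Euclidean. An {\it analytic disc} is a holomorphic map $f$
defined on the unit disc $\D$, and $f(0)$ is its {\it centre}.

\begin{definition}
(\cite{RS}) A function $u\in\PSH^-(X)$ belongs to $\F_A$ if each
point of $X$ has a neighbourhood on which $u\le\log|\psi|+C$, for
some generators $\psi=(\psi_1,\dots,\psi_m)$ of $\I_A$ and some
constant $C$. The {\it Green function} of $A$ is
$G_A=\sup\{u\,;\,u\in\F_A\}$.
\end{definition}

Two systems of generators are locally holomorphic linear combinations
of one another. Their norms are therefore locally comparable, and any
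system may be used in the definition.

\begin{theorem}\label{th:main}
For every complex manifold $X$ and every closed complex subspace $A$
of $X$, the function $G_A$ belongs to $\F_A$.
\end{theorem}

As in \cite{RS}, where it is Lemma~4.2, the substance lies in a
uniform local estimate.

\begin{theorem}\label{th:bound}
Let $\Omega\subset\C^n$ be open, $\psi:\Omega\to\C^m$ be holomorphic,
and $K\subset\Omega$ be compact. There is a constant
$C=C(\Omega,\psi,K)$ such that
$$
u\le\log|\psi|+C\quad\text{on } K
$$
whenever $u\in\PSH^-(\Omega)$ and $u\le\log|\psi|+O(1)$ locally in
$\Omega$.
\end{theorem}

We prove this in Section~\ref{sec:bounds}. The main theorem follows
from it at once.

\begin{proof}[Proof of Theorem \ref{th:main}]
The upper semicontinuous regularization $G_A^*$ is in $\PSH^-(X)$,
since $G_A$ is the supremum of a family in $\PSH^-(X)$. Apply
Theorem~\ref{th:bound} in a coordinate neighbourhood of a point $a$
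on which $\I_A$ has generators $\psi$. It gives
$G_A\le\log|\psi|+C$ near $a$. The right hand side is upper
semicontinuous, so $G_A^*$ has the same bound near $a$. Thus
$G_A^*\in\F_A$, and so $G_A=G_A^*\in\F_A$.
\end{proof}

\section{Analytic sets and the maximum principle}\label{sec:sets}

We use three facts from the elementary dimension theory of analytic
sets, see \cite{Ch}, Ch.~1, \S\S3, 5, and 6. The reason for each is
recalled in parentheses.

\begin{description}
\item{(a)} Let $V$ and $W$ be analytic subsets of an open set
$U\subset\C^N$ such that $V\setminus W$ is an $n$-dimensional
manifold, and let $Y$ be the closure of $V\setminus W$ in $U$. Then
$Y\cap W$ is analytic of dimension at most $n-1$. (The set $Y$ is the
union of the irreducible components of $V$ not contained in $W$. Each
has dimension $n$ and meets $W$ in a proper analytic subset.)

\item{(b)} If $E$ is an analytic subset of $U$ of dimension at most
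$k$ and $p\in E$, then there is a linear map $L:\C^N\to\C^k$ such
that $p$ is an isolated point of $E\cap\{L=L(p)\}$. (A generic
hyperplane through $p$ lowers the dimension of a germ of positive
dimension.)

\item{(c)} If $L$ is a holomorphic map from an $n$-dimensional
manifold to $\C^{n-1}$, then every point $y$ of the manifold is the
centre of a non-constant analytic disc in $\{L=L(y)\}$. (The fibre
has positive dimension at $y$, so it contains an irreducible curve
germ at $y$, and this has a Puiseux parametrization.)
\end{description}

We also need the usual maximum principle. We state it in a convenient
form, with $\sup\emptyset=-\infty$, and include the proof.

\begin{lemma}\label{lem:max}
Let $S\subset\C^N$ be compact, $T\subset S$, and
$v:S\to[-\infty,+\infty)$ be upper semicontinuous. Suppose that every
$y\in S\setminus T$ with $v(y)>-\infty$ is the centre of a
non-constant analytic disc $f:\D\to S$ with $v\circ f$ subharmonic.
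Then $v\le\sup_Tv$ on $S$.
\end{lemma}

\begin{proof}
We may assume that $M=\max_Sv>-\infty$. Take a point $y$ of largest
norm in the compact set $\{v=M\}$. Suppose $y\notin T$, and let $f$
be a disc as above with centre $y$. Then $v\circ f$ has a maximum at
$0$, so $v\circ f\equiv M$, and hence $|f|\le|f(0)|$. This is
impossible, since for non-constant $f$ the mean of $|f|^2$ over a
circle about $0$ exceeds $|f(0)|^2$. Thus $y\in T$.
\end{proof}

\section{Upper bounds}\label{sec:bounds}

\begin{proof}[Proof of Theorem \ref{th:bound}]
At the zeros of $\psi$ both sides of the estimate equal $-\infty$. So
if the theorem fails, there are functions $u_j$ satisfying its
hypotheses and points $x_j\in K$ with $\psi(x_j)\ne0$ and
\begin{equation}\label{eq:fail}
u_j(x_j)-\log|\psi(x_j)|\to+\infty .
\end{equation}
As $u_j\le0$, this forces $\psi(x_j)\to0$. Passing to a subsequence,
we may assume that one and the same component $h$ of $\psi$ has the
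largest modulus at every $x_j$, and then that the bounded sequence
$p_j=(x_j,\psi(x_j)/h(x_j))$ converges to a point
$p\in K\times\C^m$.

The points $p_j$ lie on the graph of $\psi/h$, the $n$-dimensional
manifold
$$
\Gamma=\{(x,w)\in\Omega\times\C^m\,;\ \psi(x)=h(x)w,\ h(x)\ne0\}.
$$
We regard functions of $x$ as functions of $(x,w)$. Let $Y$ be the
closure of $\Gamma$ in $\Omega\times\C^m$. The set
$E=Y\setminus\Gamma=Y\cap\{h=0\}$ contains $p$, and by (a) it is
analytic of dimension at most $n-1$. By (b) there are a linear map
$L:\C^{n+m}\to\C^{n-1}$ and an open ball $B\Subset\Omega\times\C^m$
centred at $p$ such that $E\cap\overline B\cap\{L=L(p)\}=\{p\}$. The
continuous function $|h|+|L-L(p)|$ then has no zeros on the compact
set $Y\cap\partial B$, so it is at least $2\delta$ there, for some
$\delta>0$. Consider the compact slices
$$
S_j=Y\cap\overline B\cap\{L=L(p_j)\}.
$$
For all large $j$ we have $p_j\in S_j$ and $|L(p_j)-L(p)|\le\delta$,
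and therefore
\begin{equation}\label{eq:bdry}
|h|\ge\delta\quad\text{on } S_j\cap\partial B .
\end{equation}

Fix such a $j$ and a number $t\in(0,1)$, and set
$$
v=u_j-t\log|h|\ \text{ on }\Gamma,\qquad v=-\infty\ \text{ on }E.
$$
The function $v$ is plurisubharmonic on $\Gamma$, because $h$ has no
zeros there. On $\Gamma\cap\overline B$ we have $|\psi|=|h|\,|w|$,
with $w$ bounded and $x$ in a compact subset of $\Omega$. The
hypothesis on $u_j$ thus gives a constant $C_j$ with
$$
v\le(1-t)\log|h|+C_j\quad\text{on }\Gamma\cap\overline B .
$$
The right hand side tends to $-\infty$ at $E$, so $v$ is upper
semicontinuous on $S_j$. This is the only use of $C_j$.

A point of $S_j\setminus\partial B$ where $v>-\infty$ lies in the
manifold $\Gamma\cap B$. By (c) it is the centre of a non-constant
analytic disc in $\Gamma\cap B\cap\{L=L(p_j)\}\subset S_j$, and $v$
is subharmonic along this disc. Lemma~\ref{lem:max}, together with
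$u_j\le0$ and (\ref{eq:bdry}), now yields
$$
u_j(x_j)-t\log|h(x_j)|=v(p_j)\le\sup_{S_j\cap\partial B}v
\le-t\log\delta .
$$
Letting $t\to1$ and using $|h|\le|\psi|$, we obtain
$u_j(x_j)-\log|\psi(x_j)|\le-\log\delta$ for all large $j$. Since
$\delta$ does not depend on $j$, this contradicts (\ref{eq:fail}).
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
Let $\psi(x)=x$ on $\C^n$ and $h=x_1$. Then
$Y=\{w_1=1,\ x=x_1w\}$ and $E=\{w_1=1,\ x=0\}$. At every point of $E$
we can take $L=(w_2,\dots,w_n)$. The fibres of $L$ on $Y$ project to
complex lines through the origin, and we recover the usual proof of
the Schwarz lemma in several variables.
\end{example}

\begin{example}
Let $\psi(x)=(x_1x_2,x_1x_3,x_2x_3)$, which generates the ideal of
the three coordinate axes in $\C^3$ (compare \cite{RS},
Example~8.3), and let $h=x_1x_2$. Then
$$
Y=\{w_1=1,\ x_3=x_2w_2=x_1w_3\}
$$
is isomorphic to a quadratic cone, with vertex $p$ at $x=0$,
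$w=(1,0,0)$. Take $L=(w_3-x_1,\,w_2-x_2)$. The fibre
$Y\cap\{L=(c_1,c_2)\}$ projects isomorphically onto the curve
$$
x_3=x_1(x_1+c_1)=x_2(x_2+c_2).
$$
For $c=0$ this is the pair of parabolas
$\zeta\mapsto(\zeta,\pm\zeta,\zeta^2)$, on which $h=\pm\zeta^2$
vanishes only at the origin. So $L$ has the property required in the
proof, although both $Y$ and the central slice are singular at $p$.
\end{example}

\end{document}
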